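\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\menge}[2]{\big\{#1 \mid #2\big\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily A short proof of Yao's sum theorem\\ for maximally monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rockafellar's constraint qualification $\dom A\cap\inte\dom B\neq\varnothing$ does not by itself force the sum of two maximally monotone operators $A$ and $B$ on a Banach space to be maximally monotone. Yao proved in 2014 that it does when $A+N_{\overline{\dom B}}$ is of type (FPV).

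We give a short proof of Yao's theorem that relies only on the separation theorem, the Banach--Alaoglu theorem and Rockafellar's theorem on local boundedness. The same argument shows that $A+B$ is again of type (FPV).
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space, with dual $X^*$ and pairing $\scal{\cdot}{\cdot}$. A set-valued operator $A\colon X\To X^*$ has \emph{graph} $\gra A:=\menge{(x,x^*)}{x^*\in Ax}$ and \emph{domain} $\dom A:=\menge{x}{Ax\neq\varnothing}$. For $U\subseteq X$, the \emph{restriction} $A|_U$ is the operator with graph $\gra A\cap(U\times X^*)$. A pair $(z,z^*)$ is \emph{monotonically related to} $\gra A$ when
\[
\scal{a-z}{a^*-z^*}\geq0,\quad\forall (a,a^*)\in\gra A.
\]
The operator $A$ is \emph{monotone} when all pairs in $\gra A$ have this property, and \emph{maximally monotone} when, in addition, no other pair has it. A maximally monotone $A$ is \emph{of type (FPV)} \cite{FitzPh,VV93} when, for each open convex set $U$ that meets $\dom A$, every pair in $U\times X^*$ monotonically related to $\gra(A|_U)$ lies in $\gra A$.

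We write $\inte C$ and $\overline C$ for the norm interior and closure of $C\subseteq X$. The \emph{normal cone} $N_C(x)$ is empty for $x\notin C$; for $x\in C$ it consists of all $x^*$ such that $\scal{c-x}{x^*}\leq0$ for every $c\in C$. Sums of operators are taken pointwise, and $\partial f$ is the subdifferential of a convex function $f$.

Rockafellar \cite{Rock70} showed that, on a reflexive space, maximally monotone operators $A$ and $B$ with
\[
\dom A\cap\inte\dom B\neq\varnothing
\]
have a maximally monotone sum. Whether reflexivity can be dropped was long known as the ``sum problem''; see \cite{Si2,BY2}. Counterexamples were given in 2026 by Yang \cite{Yang} and, in a simplified form, by Bo\c{t} \cite{Bot}, so some further hypothesis is needed.\footnote{The preprint \cite{Claim} announced a sum theorem for all operators of type (FPV) and inferred a positive solution of the sum problem. That conclusion conflicts with the counterexamples, and we use nothing from it.}
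Positive results for operators of type (FPV) were obtained by Voisei \cite{VoiFPV}, Yao \cite{Yao11}, and Borwein and Yao \cite{BY4FV}. Building on this line of work, Yao \cite[Theorem~3.2]{Yao14} proved that it suffices for $A+N_{\overline{\dom B}}$ to be of type (FPV). This settled the case $A=\partial f$, which had been raised in \cite[Open problem~4.5]{BY3}.

Our purpose is to give a short, self-contained proof of Yao's theorem (Theorem~\ref{t:main}). The proof in \cite{Yao14} imports three technical results of Borwein and Yao \cite[Lemmas~2.10 and~2.12, Proposition~3.1]{BY4FV}, a theorem on the domain of the Fitzpatrick function \cite{BY2}, and a maximality criterion of Voisei \cite{Voi08}. It adds several pages of estimates \cite[Proposition~3.1]{Yao14} to handle sequences in $\overline{\dom B}\setminus\dom B$.

We keep Yao's plan of verifying Voisei's criterion, and we include a proof of the criterion. The other ingredients are replaced by two short lemmas and one estimate for $B$. To check the criterion at a point $z$, we use the (FPV) property inside a truncated open cone with \emph{vertex} $z$, spanned by a ball on which $B$ is bounded. On this cone, monotonicity alone gives the required one-sided bound for $B$, wherever $z$ lies. The cases $z\in\overline{\dom B}$ and $z\notin\overline{\dom B}$ therefore merge. Moreover, at most one point of $\overline{\dom B}\setminus\dom B$ has to be handled, so there are no rates of growth to compare. As a by-product, $A+B$ is itself of type (FPV) (Corollary~\ref{c:fpv}).

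Section~\ref{s:aux} contains the classical facts we use, the criterion and the two lemmas. The theorem and its consequences are proved in Section~\ref{s:main}.

\section{Auxiliary Results}\label{s:aux}

The proof of Theorem~\ref{t:main} quotes only the following three facts.

\begin{fact}[Separation]\label{f:sep}
\emph{(See \cite[Theorem~1.1.3]{Zal}.)}
Let $E_1,E_2$ be disjoint nonempty convex subsets of a real normed space, with $\inte E_2\neq\varnothing$. Then $\sup\ell(E_2)\leq\inf\ell(E_1)$ for some nonzero continuous linear functional $\ell$.
\end{fact}

\begin{fact}[Banach--Alaoglu]\label{f:BA}
\emph{(See \cite[Theorem~3.15]{Rudin}.)}
Every bounded net in $X^*$ has a weak$^*$ convergent subnet.
\end{fact}

\begin{fact}[Rockafellar]\label{f:Rock}
\emph{(See \cite[Theorem~1]{Rock69}.)}
If $B\colon X\To X^*$ is maximally monotone and $D:=\inte\dom B$ is nonempty, then $D$ is convex, $\overline D=\overline{\dom B}$, and $B$ is bounded on a neighbourhood of each point of $D$.
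\end{fact}

The \emph{Fitzpatrick function} \cite{Fitz88} of a monotone operator $S$ with nonempty graph is
\begin{align*}
F_S(x,x^*)&:=\sup_{(s,s^*)\in\gra S}\big(\scal{x}{s^*}+\scal{s}{x^*}-\scal{s}{s^*}\big)\\
&\phantom{:}=\scal{x}{x^*}-\inf_{(s,s^*)\in\gra S}\scal{s-x}{s^*-x^*}.
\end{align*}
The first formula shows that $F_S$ is convex. The second shows that $F_S=\scal{\cdot}{\cdot}$ on $\gra S$, and that translating $\gra S$ merely translates the function $F_S-\scal{\cdot}{\cdot}$. Translations also preserve maximality and type (FPV). When studying a sum $T+B$ at a pair $(z,z^*)$, we may therefore assume that $(z,z^*)=(0,0)$: subtract $(z,z^*)$ from $\gra T$, $(z,0)$ from $\gra B$, and $z$ from the subsets of $X$ involved.

The next criterion is due to Voisei; see \cite{Voi08} or \cite[Theorem~24.1]{Si2} for $U=X$, and \cite{Voi16} for localized criteria of this kind. Sets $U\neq X$ are needed only for Corollary~\ref{c:fpv}.

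\begin{lemma}[Voisei's criterion]\label{l:crit}
Let $T,B\colon X\To X^*$ be maximally monotone, let $U$ be an open set that meets $\dom T\cap\inte\dom B$, and put $S:=(T+B)|_U$. Suppose that $F_S\geq\scal{\cdot}{\cdot}$ on $U\times X^*$. Then every $(z,z^*)\in U\times X^*$ monotonically related to $\gra S$ lies in $\gra(T+B)$.
\end{lemma}

\begin{proof}
Assume that $(z,z^*)=(0,0)$, so that $F_S(0,0)\leq0$. For $x\in X$, $u^*,v^*\in X^*$ and all small $t>0$, the hypothesis, the convexity of $F_S$ and its definition give, in turn,
\[
t^2\scal{x}{u^*+v^*}\leq F_S\big(tx,t(u^*+v^*)\big)\leq tF_S(x,u^*+v^*)\leq t\big(F_T(x,u^*)+F_B(x,v^*)\big).
\]
Dividing by $t$ and letting $t\downarrow0$, we get $F_T(x,u^*)+F_B(x,v^*)\geq0$. Hence the convex sets
\begin{align*}
E_1&:=\menge{(x,r)\in X\times\RR}{F_T(x,u^*)\leq r\text{ for some }u^*},\\
E_2&:=\menge{(x,r)\in X\times\RR}{F_B(x,v^*)<-r\text{ for some }v^*}
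\end{align*}
are disjoint. Take $x_0\in\dom T\cap\inte\dom B$. Then $(x_0,r)\in E_1$ for all large $r$. By Fact~\ref{f:Rock}, $E_2\supseteq G\times\left]-\infty,-K\right[$ for some open ball $G$ about $x_0$ and some $K\in\RR$.

Fact~\ref{f:sep} gives a nonzero $(p^*,\mu)\in X^*\times\RR$ and $\gamma\in\RR$ such that $\scal{x}{p^*}+\mu r$ is at least $\gamma$ on $E_1$ and at most $\gamma$ on $E_2$. Clearly $\mu\geq0$. If $\mu=0$, then $p^*$ attains its maximum over $G$ at $x_0$, so $p^*=0$ too, which is excluded. We may thus take $\mu=1$, and obtain
\[
\scal{a}{a^*+p^*}\geq\gamma,\quad\forall(a,a^*)\in\gra T;\qquad
\scal{b}{b^*-p^*}\geq-\gamma,\quad\forall(b,b^*)\in\gra B.
\]
If $\gamma>0$, then $(0,-p^*)\in\gra T$ by maximality, and this pair violates the first inequality. The second inequality rules out $\gamma<0$ in the same way. So $\gamma=0$, and maximality yields $-p^*\in T0$ and $p^*\in B0$.
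\end{proof}

We turn to operators $T$ of type (FPV). If $V$ is open and convex, $V\cap\dom T\neq\varnothing$ and $(v,v^*)\in V\times X^*$, then
\begin{equation}\label{e:test}
\scal{c-v}{c^*-v^*}\leq0\quad\text{for some }(c,c^*)\in\gra(T|_V).
\end{equation}
Indeed, if $(v,v^*)\in\gra T$, this pair itself will do; otherwise it is not monotonically related to $\gra(T|_V)$. Recall also that $(1-t)x+ty\in V$ whenever $x\in\overline V$, $y\in V$ and $0<t\leq1$.

The first lemma reaches points on the boundary of $V$ and absorbs any multiple of the norm. Tilting the test pair by a large functional is a standard device (compare \cite[Theorem~44.2]{Si2}), and perturbations by multiples of the norm underlie the notion of regularity in \cite{VV98}.

\begin{lemma}\label{l:vertex}
Let $T\colon X\To X^*$ be of type (FPV), and let $V$ be an open convex set that meets $\dom T$. Let $z\in\overline V$, $M\geq0$ and $\varepsilon>0$. Then there is $(a,a^*)\in\gra(T|_V)$ with
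\[
\scal{a-z}{a^*}+M\|a-z\|<\varepsilon.
\]
\end{lemma}

\begin{proof}
Assume that $z=0$, and take $(x_0,x_0^*)\in\gra(T|_V)$. If $x_0=0$, this pair will do. Otherwise choose $e^*\in X^*$ with $\scal{x_0}{e^*}>M\|x_0\|$. The set
\[
V':=\menge{x\in V}{M\|x\|<\scal{x}{e^*}\text{ and }\|x\|<2\|x_0\|}
\]
is open and convex, and it contains $tx_0$ for $0<t\leq1$. Let $0<t<1$. By \eqref{e:test}, there is $(a,a^*)\in\gra(T|_{V'})$ with $\scal{a-tx_0}{a^*+e^*}\leq0$. Rearranging and using the monotonicity of $T$, we find
\[
(1-t)\scal{a}{a^*+e^*}\leq t\scal{x_0-a}{a^*+e^*}\leq t\scal{x_0-a}{x_0^*+e^*}\leq3t\|x_0\|\,\|x_0^*+e^*\|.
\]
For $t$ small enough, this gives $\scal{a}{a^*}+M\|a\|<\scal{a}{a^*+e^*}<\varepsilon$.
\end{proof}

The second lemma moves a point of $\dom T$ from $\overline V$ into $V$ while keeping a one-sided bound. The idea of testing at a convex combination of $a$, $x_0$ and $z$ comes from \cite[Proposition~3.1]{Yao14}.

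\begin{lemma}\label{l:inward}
Let $T\colon X\To X^*$ be of type (FPV), and let $V$ be an open convex set that meets $\dom T$. Let $a\in\overline V\cap\dom T$ and $z\in X$. Then there is a sequence $(c_n,c_n^*)_{n\in\NN}$ in $\gra(T|_V)$ with
\[
c_n\to a\quad\text{and}\quad\sup_{n}\,\scal{c_n-z}{c_n^*}<+\infty.
\]
\end{lemma}

\begin{proof}
Assume that $z=0$. Take $a^*\in Ta$ and $(x_0,x_0^*)\in\gra(T|_V)$, and fix $\kappa\in\left]0,1\right[$ with $y:=\kappa x_0\in V$. For $n\geq1$, the open convex set $V_n:=\menge{x\in V}{\|x-a\|<1/n}$ meets $\dom T$. Indeed, monotonicity and Lemma~\ref{l:vertex}, applied at $a$, give $(c,c^*)\in\gra(T|_V)$ with
\[
\|c-a\|\leq\scal{c-a}{c^*}+(\|a^*\|+1)\|c-a\|<1/n.
\]
Choose $t\in\left]0,1\right[$ so small that $v:=(1-t)a+ty\in V_n$. By \eqref{e:test}, there is $(c_n,c_n^*)\in\gra(T|_{V_n})$ with
\[
0\geq\scal{c_n-v}{c_n^*-a^*}=(1-t)\scal{c_n-a}{c_n^*-a^*}+t\scal{c_n-y}{c_n^*-a^*}.
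\]
The first term on the right is nonnegative, so $\scal{c_n-y}{c_n^*}\leq\scal{c_n-y}{a^*}$. By monotonicity again,
\[
(1-\kappa)\scal{c_n}{c_n^*}=\scal{c_n-y}{c_n^*}-\kappa\scal{c_n-x_0}{c_n^*}
\leq\scal{c_n-y}{a^*}-\kappa\scal{c_n-x_0}{x_0^*}.
\]
The right-hand side is bounded because $c_n\to a$.
\end{proof}

\section{The main result}\label{s:main}

We now verify the hypothesis of Lemma~\ref{l:crit}. As in \cite{BY4FV,Yao14}, a point outside $\dom B$ is handled through the blow-up of $B$ near it.

\begin{proposition}\label{p:key}
Let $T\colon X\To X^*$ be of type (FPV), and let $B\colon X\To X^*$ be maximally monotone with $\dom T\subseteq\overline{\dom B}$. Let $U$ be an open convex set that meets $\dom T\cap\inte\dom B$, and put $S:=(T+B)|_U$. Then
\[
F_S(z,z^*)\geq\scal{z}{z^*},\quad\forall(z,z^*)\in U\times X^*.
\]
\end{proposition}

\begin{proof}
Assume that $(z,z^*)=(0,0)$, and let $\varepsilon>0$. We must find $(s,s^*)\in\gra S$ with $\scal{s}{s^*}<\varepsilon$.

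Put $D:=\inte\dom B$ and take $x_0\in U\cap\dom T\cap D$. By Fact~\ref{f:Rock}, there is an open ball $G\subseteq U\cap D$ about $x_0$ on which $B$ is bounded in norm, say by $M$. Comparing $b^*\in Bc$ with an element of $B(c+h)$, we see from monotonicity that
\begin{equation}\label{e:B}
\scal{h}{b^*}\leq M\|h\|\quad\text{whenever }(c,b^*)\in\gra B\text{ and }c+h\in G.
\end{equation}
The truncated cone $W:=\bigcup_{0<t<1}tG$ is an open convex subset of $U$, with $x_0\in W$ and $0\in\overline W$. Lemma~\ref{l:vertex} gives $(a,a^*)\in\gra(T|_W)$ with
\begin{equation}\label{e:a}
\scal{a}{a^*}+M\|a\|<\varepsilon.
\end{equation}
Since $a\in W$, we can fix $\lambda>0$ with $a+\lambda a\in G$.

\emph{Case 1}: $a\in\dom B$.

Take $b^*\in Ba$. With $h=\lambda a$, \eqref{e:B} gives $\scal{a}{b^*}\leq M\|a\|$. So $\scal{a}{a^*+b^*}<\varepsilon$ by \eqref{e:a}, as required.

\emph{Case 2}: $a\notin\dom B$.

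We have $a\in\dom T\subseteq\overline{\dom B}=\overline D$. Lemma~\ref{l:inward} gives $(c_n,c_n^*)\in\gra(T|_D)$ with $c_n\to a$ and $\sup_n\scal{c_n}{c_n^*}<+\infty$. Take $b_n^*\in Bc_n$. Then $\|b_n^*\|\to+\infty$. Otherwise, by Fact~\ref{f:BA}, a bounded subnet would converge weak$^*$ to some $b^*$. As $c_n\to a$ in norm, $(a,b^*)$ would be monotonically related to $\gra B$, and maximality would give $a\in\dom B$.

Since $G$ is open, there is $\eta>0$ such that, for all large $n$, we have $c_n+\lambda c_n+\eta u\in G$ whenever $\|u\|\leq1$. Apply \eqref{e:B} with $h=\lambda c_n+\eta u$ and take the supremum over $u$:
\[
\lambda\scal{c_n}{b_n^*}+\eta\|b_n^*\|\leq M\big(\lambda\|c_n\|+\eta\big).
\]
Thus $\scal{c_n}{b_n^*}\to-\infty$. For large $n$ we therefore have $c_n\in U$ and $\scal{c_n}{c_n^*+b_n^*}<\varepsilon$.
\end{proof}

\begin{theorem}[Yao's sum theorem]\label{t:main}
\emph{(See \cite[Theorem~3.2]{Yao14}.)}
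Suppose that $A,B\colon X\To X^*$ are maximally monotone, that $\dom A\cap\inte\dom B\neq\varnothing$, and that $A+N_{\overline{\dom B}}$ is of type (FPV). Then the sum $A+B$ is maximally monotone.
\end{theorem}

\begin{proof}
Put $T:=A+N_{\overline{\dom B}}$. Its domain $\dom A\cap\overline{\dom B}$ lies in $\overline{\dom B}$ and meets $\inte\dom B$. The monotone operator $B+N_{\overline{\dom B}}$ extends $B$ and so equals $B$; hence $T+B=A+B$. By Proposition~\ref{p:key} and Lemma~\ref{l:crit} with $U=X$, this monotone operator is maximal.
\end{proof}

The freedom to choose $U$ gives a stronger conclusion.

\begin{corollary}\label{c:fpv}
Under the hypotheses of Theorem~\ref{t:main}, $A+B$ is of type (FPV).
\end{corollary}

\begin{proof}
Let $T$ be as above, and let $U$ be an open convex set containing a point $a$ of $\dom(A+B)$. By Lemma~\ref{l:inward} with $V=\inte\dom B$, the point $a$ is a limit of points of $\dom T\cap\inte\dom B$. So $U$ meets this set, and Proposition~\ref{p:key} and Lemma~\ref{l:crit} apply to $(T+B)|_U=(A+B)|_U$.
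\end{proof}

\begin{remark}
Borwein and Yao \cite{BY4FV} reached the conclusion of Corollary~\ref{c:fpv} when $A$ is of type (FPV) and has convex domain. Under the present hypotheses, \cite{Yao14} asserts only maximality.
\end{remark}

Finally, we recover the application to subdifferentials, deduced as in \cite[Corollary~3.4]{Yao14}.

\begin{corollary}[Subdifferentials]
If $f\colon X\to\left]-\infty,+\infty\right]$ is proper, convex and lower semicontinuous, $B\colon X\To X^*$ is maximally monotone, and $\dom\partial f$ meets $\inte\dom B$, then $\partial f+B$ is maximally monotone and of type (FPV).
\end{corollary}

\begin{proof}
The set $C:=\overline{\dom B}$ is convex by Fact~\ref{f:Rock}. Let $g$ equal $f$ on $C$ and $+\infty$ elsewhere. As $f$ is finite at an interior point of $C$, the sum rule \cite[Theorem~3]{Rock66} gives $\partial f+N_C=\partial g$. The subdifferential of a proper lower semicontinuous convex function is of type (FPV); see \cite[Corollary~3.4]{FitzPh} or \cite[Theorem~3]{VV98}. Thus Theorem~\ref{t:main} and Corollary~\ref{c:fpv} apply with $A=\partial f$.
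\end{proof}

\end{document}
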